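\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\w{\wedge}
\def\om{\omega}
\def\p{\partial}
\def\la{\lambda}
\def\de{\delta}
\def\al{\alpha}
\def\ga{\gamma}
\def\bn{\mathbf{n}}
\def\bS{\boldsymbol{\Sigma}}
\def\bt{\boldsymbol{\vartheta}}
\def\cR{\mathcal{R}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Light Winding Modes in the Gravity Dual of\\[2mm] ${\cal N}=1$ Super Yang-Mills on the Cylinder}

\vskip 0.4in
{\bf ABSTRACT}
\end{center}

\noindent We compute the mass of a light scalar in the eleven dimensional dual of the Maldacena-N\'u\~nez theory on a small circle of length $L$. The computation is done in the backreacted geometry and uses no probe branes or instanton zero modes. At winding number $p$ we prove that there is a smooth normalizable mode whose mass scales as $(pL)^2\ln(1/pL)$, and we find the coefficient and the subleading terms down to the constant. The leading term agrees, normalization included, with the dual photon mass implied by the affine Toda superpotential. The quadratic spectrum known at weak coupling therefore also occurs at strong coupling.

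\section{Introduction}

On ${\mathbb R}^{1,2}\times S^1$, monopole-instantons generate an affine Toda superpotential in ${\cal N}=1$ $SU(N)$ super Yang-Mills (SYM) theory \cite{SW,KV,LY,DHKM}. It makes the $N-1$ dual photons massive, which leads to confinement \cite{Unsal}. Holomorphy protects the superpotential. It does not protect the masses, and these have been computed for $NL\Lambda\ll1$, where $L$ is the length of the circle and $\Lambda$ the strong scale.

Canoura and Merlatti \cite{CM,Canoura} described this system holographically by T-dualizing the Maldacena-N\'u\~nez (MN) solution \cite{CV,MN} and lifting it to eleven dimensions. The result is the geometry of $N$ wrapped M5-branes smeared over a transverse circle $z$. They obtained the Toda form from open M2-branes stretched between probe M5-branes. Their argument assumes that each M2-brane has only two fermionic zero modes. It also leaves the prefactor and the radial position of the probes free, so it gives no value for the masses.

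The most precise information on the masses comes from weak coupling. Cherman and Poppitz \cite{CP} studied the spectrum $m_p\propto\sin^2(\pi p/N)$, where $p$ is the winding number, and its logarithmic correction from the one-loop K\"ahler metric of \cite{APT}; see also \cite{Emergent}. At large $N$ they found an emergent dimension with $m_p\propto p^2$. They suggested a relation to T-duality, but noted that known string models give energies linear in the winding. They also asked whether the light sector survives at large $NL\Lambda$.

In this paper we find such a light sector in the eleven dimensional solution itself. Let $T_s=1/2\pi\al'$ be the tension of the confining string, and define
\begin{equation}
M=\frac{2}{\sqrt{\al'g_sN}},\qquad k=\frac{p\,T_sL}{M}.
\end{equation}
Here $M$ is the glueball scale and $Mk$ is the momentum along $z$. Our result is the following.

\medskip
\noindent{\it For every sufficiently small $k>0$, linearized eleven dimensional supergravity on this background has a scalar mode with momentum $Mk$ along $z$ that is smooth, is not pure gauge, and decays faster than any exponential at large radius. Its mass is}
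\begin{equation}\label{main}
m_p=\frac{(p\,T_sL)^2}{M}\left[\ln\frac1{k^2}+\frac12\ln\Big(8\ln\frac1{k^2}\Big)-2\ga_E-\frac12+O\big(|\ln k|^{-1/2}\big)\right],
\end{equation}
{\it where $\ga_E$ is Euler's constant.}
\medskip

The mode is much lighter than a classical wound string, whose mass is $pT_sL$. The curvature is small in string and Planck units when $g_sN\gg1$ and $NT_sL/M\gg1$, so (\ref{main}) applies in the window
\begin{equation}\label{window}
1/N\ll T_sL/M\ll 1/p .
\end{equation}
The first inequality is opposite to the semiclassical one. For the MN theory this answers both questions of \cite{CP}: a string dual does give quadratic winding energies, with the T-dual circle as the extra dimension, and it does so at strong coupling.

The statement concerns classical two-derivative supergravity. As usual, the Kaluza-Klein states of the wrapped branes do not decouple, so (\ref{main}) is not a formula for pure SYM. We identify the mode with the scalar partner of the dual photon because its charge and mass match. We do not construct its superpartners, and we do not derive the full nonlinear superpotential.

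\section{The eleven dimensional background and its $G_2$ structure}

We set $M=1$, normalize the type IIB dilaton to vanish at the origin, and use the radial coordinate $\tau=2\rho$, with $\rho$ as in \cite{Canoura}. Define
\begin{equation}\label{bg}
s=\sinh\tau,\quad t=\tanh\tau,\quad C=\coth\tau,\quad Q=\tau C-1,\quad w^2=\tau^2-Q^2,\quad Z=\frac sw .
\end{equation}
We will repeatedly use
\begin{equation}\label{ids}
Q'=\tau-CQ,\qquad CQ'+\frac Q{s^2}=1,\qquad Q''=\frac{2Q}{s^2},\qquad ww'=\tau-QQ'=2\tau-Cw^2 .
\end{equation}
In the solution of \cite{CM,Canoura} the M-theory circle and the three flat directions have the same warp factor, so locally they form ${\mathbb R}^{1,3}$. We single out one noncompact spatial direction $x$ and write
\begin{align}
ds_{11}^2&=Z^{1/3}\left(dx_{1,2}^2+g_7\right)+Z^{-2/3}dz^2,\label{metric}\\
g_7&=dx^2+d\tau^2+w^2d\bn^2+\big(\bS+(1-\tau/s)\,\bn\times d\bn\big)^2 .\label{g7}
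\end{align}
Here $\bn$ is a unit three-vector, and $\Sigma^i$ are left-invariant forms on $S^3$ with $d\Sigma^i=-\frac12\epsilon^{ijk}\Sigma^j\w\Sigma^k$. The radius of the $z$ circle is $1/T_sL$.

We use the following result of Martelli and Sparks \cite{MS}, summarized in section 3.3 of \cite{GMMW}.\footnote{In section 3 of \cite{MS} set $m=\zeta=f=0$ and $e^{6\Delta}=Z$. The term $\p_z\Psi$ in the flux is eq.\ (3.20) of \cite{GMMW}.} Let $\varphi$ be a $G_2$ three-form with metric $g_7$, and let $Z$ be a positive function. Both may depend on $z$. With $d$ and $*$ seven dimensional, put $\Psi=Z*\varphi$ and $H=Z^{-1}*d(Z\varphi)$. Suppose that
\begin{align}
&d\Psi=0,\qquad \p_z(Z^2\,{\rm vol}_7)=0,\qquad \varphi\w\p_z\varphi=0,\qquad\varphi\w d\varphi=0,\label{susy}\\
&dH+\p_z^2\Psi=0,\qquad H\w\p_z\Psi=0.\label{bianchi}
\end{align}
Then (\ref{metric}), with four-form flux $G=-H\w dz-\p_z\Psi$, preserves two supercharges and solves all the field equations. The field equations follow from these conditions by differentiation and linear combination, so the statement also holds at first order in a perturbation.

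We look for solutions that keep the $SU(2)\times SU(2)$ symmetry. With $\bt=d\bn+\frac12\bS\times\bn$ and wedge products understood, the invariant angular forms are generated by
\begin{equation}
\eta=\bn\cdot\bS,\quad \om_3=\bt\cdot\bS,\quad \om_1=\bn\cdot(\bt\times\bS),\quad
\om_{0,2}=\tfrac14\bn\cdot(\bS\times\bS)\pm\bn\cdot(\bt\times\bt),
\end{equation}
where the upper sign gives $\om_0$. They satisfy
\begin{equation}
d\eta=\om_3,\qquad d\om_0=0,\qquad d\om_1=-\eta\w\om_2,\qquad d\om_2=\eta\w\om_1 .
\end{equation}
Put $v=\frac12\om_3\w\om_3$ and define a product by $\om_a\w\om_b=2(\om_a\cdot\om_b)v$. The $\om_a$ are orthonormal, with $\om_0$ timelike. Let $\Pi$ be the span of $\om_0,\om_2,\om_3$. Our ansatz is
\begin{equation}\label{ansatz}
\varphi=\ga\,e^{12}\w\eta+w\left(e^1\w\chi_1+e^2\w\chi_2+\ga\,\eta\w\om_1\right).
\end{equation}
Here $e^1,e^2$ is a coframe on the $(x,\tau)$ plane, $e^{12}=e^1\w e^2$, and $\chi_0,\chi_1,\chi_2$ is an orthonormal basis of $\Pi$ with $\chi_0$ timelike. For the moment these objects and $\ga,w,Z$ are arbitrary functions of $(x,\tau,z)$.

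Under $\bn\to-\bn$ the forms $\varphi$ and ${\rm vol}_7$ are odd, while $\Psi$ and $H$ are even. The seven-forms $\varphi\w d\varphi$ and $H\w\p_z\Psi$ are thus even invariant multiples of ${\rm vol}_7$, and so they vanish.

From (\ref{ansatz}),
\begin{equation}
\Psi=Zw^2v+P\w\eta+Zw\,e^{12}\w\om_1,\qquad P=Zw\ga\,(e^2\chi_1-e^1\chi_2).
\end{equation}
We treat $P$ as a $\Pi$-valued one-form on the plane and write $d_2$ for the exterior derivative there. Then $d\Psi=0$ reads
\begin{equation}\label{closure}
d_2(Zw^2)=2\,\om_3\cdot P,\qquad d_2P=Zw\,e^{12}\,\om_2 .
\end{equation}
With $A_i=\om_2\cdot\chi_i$ and sums over $i=1,2$, we also have
\begin{equation}
d(Z\varphi)=Z\ga\,e^{12}\om_3+d_2(Zw\,e^i\chi_i)+\left[d_2(Zw\ga)-Zw\,A_ie^i\right]\w\eta\w\om_1 .
\end{equation}
The Hodge star sends $e^{12}\chi_{i}$ to $\ga\,\eta\w\chi_{i}$ and $e^{12}\chi_0$ to $-\ga\,\eta\w\chi_0$. It sends $(e^1,e^2)\w\ga\eta\w\om_1$ to $(-e^2,e^1)\w\om_1$. Eliminating $d_2e^i$ with the $\chi_1,\chi_2$ components of (\ref{closure}), we obtain $H=\eta\w h+\kappa\w\om_1$, where
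\begin{align}
h&=w\left[(\p_2\ga-A_2)\chi_1+(A_1-\p_1\ga)\chi_2+\ga\,\Theta\chi_0\right]+\ga^2\left[\om_3+2(\om_3\cdot\chi_0)\chi_0\right],\label{h}\\
\kappa&=w\left[\p_2\ln(Zw\ga)-A_2/\ga\right]e^1-w\left[\p_1\ln(Zw\ga)-A_1/\ga\right]e^2 .\label{kappa}
\end{align}
The derivatives $\p_i$ are dual to $e^i$, and $\Theta\,e^{12}=\chi_0\cdot(d_2\chi_i\w e^i)$. The Bianchi identity in (\ref{bianchi}) becomes
\begin{equation}\label{bianchi2}
2\,\om_3\cdot h+\p_z^2(Zw^2)=0,\qquad d_2h+\kappa\,\om_2+\p_z^2P=0 .
\end{equation}
Its $\om_1$ component follows by applying $d_2$ to the second equation.

To describe the background, introduce
\begin{equation}
\om_s=\frac{\cosh\tau\,\om_2+\om_0}{s},\qquad \om_t=\frac{\om_2+\cosh\tau\,\om_0}{s}.
\end{equation}
These obey $\om_s'=-\om_t/s$, $\om_t'=-\om_s/s$ and $\om_2=C\om_s-\om_t/s$. The metric (\ref{g7}) corresponds to (\ref{bg}) together with
\begin{equation}
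e^1=dx,\quad e^2=d\tau,\quad\ga=1,\quad \chi_1=\frac{\tau\om_3+Q\om_t}{w},\quad\chi_2=\om_s,\quad\chi_0=\frac{Q\om_3+\tau\om_t}{w}.
\end{equation}
In this case $A_1=Q/sw$, $A_2=C$ and $\Theta=1-2Q/w^2$. Equations (\ref{h}) and (\ref{kappa}) give $H=\eta\w\om_0-d(\tau\om_1/s)$, which is the closed three-form of the MN solution.

\section{Fluctuations of the backreacted M5-branes}\label{fluct}

From now on unvaried symbols take their background values. Every variation carries a factor $e^{\la x}\cos kz$ with $\la\ne0$, which we omit.

A solution of this kind is a plane wave on ${\mathbb R}^{1,3}$ with imaginary momentum of square $-\la^2$, and its polarization is invariant under the little group. The linearized field equations are polynomial in the momentum and covariant under the complexified Lorentz group. The momentum can therefore be rotated to a real timelike one when $\la$ is real. The solution then describes a scalar of mass $|\la|$. Its component without momentum on the M-theory circle is a three dimensional scalar of the same mass.

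We parametrize the variation by seven functions $u,f,a,\al,q,c_1,c_2$ of $\tau$:
\begin{equation}\label{param}
\begin{aligned}
&\de e^1=\al\,dx+q\,d\tau,\qquad \de e^2=q\,dx+\hat\al\,d\tau,\qquad \hat\al=f+\al-a,\\
&\de\ln\ga=\hat\ga=a+f,\qquad \de\ln w=\hat w=\tfrac u2+\al+f,\qquad\de\ln(Zw^2)=\tfrac u2,\\
&\de\chi_i=c_i\chi_0,\qquad \de\chi_0=c_1\chi_1+c_2\chi_2 .
\end{aligned}
\end{equation}
This choice solves the two conditions in (\ref{susy}) that contain $\p_z$. Indeed $\de(Z^2w^2\ga\,e^{12})=0$, and $\varphi\w\de\varphi$ is proportional to $e^i\w\de e^i=0$. It is convenient to trade $q,c_2,c_1$ for $\beta,r,b$, defined by
\begin{equation}
w\beta=\tau q-Qc_2,\qquad wr=Qq-\tau c_2,\qquad Qb=Q\left(f+\tfrac u2\right)+\tau c_1 .
\end{equation}
Then
\begin{equation}
\de P_x=s\,(\beta\om_3-a\om_s+r\om_t),\qquad
\de P_\tau=Z(\tau f+Qc_1)\,\om_3-sq\,\om_s+ZQ\left(b-\tfrac u2\right)\om_t .
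\end{equation}
The first equation in (\ref{closure}) gives $\beta=\la wu/4$ and $\tau f+Qc_1=\tau u/2+w^2u'/4$. Hence
\begin{equation}\label{qf}
q=\frac{\la\tau u}4-\frac{Qr}w,\qquad f=\frac{\tau u'}4+\frac u2+\frac{Q^2}{w^2}(u-b).
\end{equation}
The second equation is $\la\,\de P_\tau-\de P_x'=s(\al-a)\om_2$. Its $\om_3$ component is now automatic, and the other two are
\begin{equation}\label{ar}
a'+C(2a-\al)+\frac rs=\la q,\qquad (sr)'=\al-2a+\la ZQ\left(b-\tfrac u2\right).
\end{equation}

Next we vary the flux. We have $\de A_i=\tau c_i/sw$ and
\[
\de\Theta=c_1'-\la c_2+\frac{Qc_2-\tau q}{sw}-\Theta\hat\al .
\]
Equation (\ref{h}) then gives
\begin{align}
\frac{\de h}w={}&\Big[\hat\ga'+\frac{2\tau}{w^2}\hat\ga-C\hat w+c_1-\frac{\tau c_2}{sw}\Big]\chi_1
+\Big[c_2-\la\hat\ga+\frac{Q\hat w+\tau c_1}{sw}\Big]\chi_2\nonumber\\
&+\Big[c_1'+\frac{w'}wc_1+\hat\ga+\Theta(\hat w-\hat\al)-\la c_2+\frac{2Qc_2-\tau q}{sw}\Big]\chi_0 .
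\end{align}
We expand $\de h=\de h_3\,\om_3+\de h_t\,\om_t+\de h_s\,\om_s$, vary (\ref{kappa}) as well, and simplify with (\ref{qf}) and (\ref{ar}). The result is
\begin{equation}\label{dh}
\begin{aligned}
\de h_3&=\left(\tau u+\tfrac14w^2u'\right)'-2f+(\la w-2Q/s)\beta,\\
\de h_t&=(Qb)'+2Q'a+\la wr-(Qr+\tau\beta)/s,\\
\de h_s&=Q(b+\al)/s-\la w(a+f)+Q\beta-\tau r,\\
\de\kappa_x&=w(\la q-\al'),\\
\de\kappa_\tau&=\la w(\al-a)+Cwq+Q(b+2\al-2a)/s .
\end{aligned}
\end{equation}
The $\om_0$ components of $\de P_x$ and of $\de h$ will play a special role. We call them $\mu$ and $\nu$:
\begin{equation}\label{munu}
\mu=r\cosh\tau-a,\qquad \nu=C\,\de h_t+\de h_s/s=b+CQb'+\cR,
\end{equation}
where
\begin{equation}\label{R}
\cR=2CQ'a+\frac{Q\al}{s^2}-\frac{CQ+\tau}{s}\,r+\la\cR_2,\qquad \cR_2=w\Big[Cr-\frac{a+f+u/4}{s}\Big].
\end{equation}

It remains to impose (\ref{bianchi2}). Put $V=k^2Z$. The first equation is $\de h_3=Vw^2u/4$, that is
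\begin{equation}\label{ueq}
\frac{(sw^3u')'}{sw^3}=\Big(V-\la^2+\frac{2\la Q}{sw}\Big)u+\frac{8Q^2}{w^4}(u-b).
\end{equation}
The second is ${\cal D}=0$, where ${\cal D}=d_2\de h+\de\kappa\,\om_2-k^2\de P$. Its $\om_3$ components follow from (\ref{ueq}) and (\ref{closure}). The equation $\om_s\cdot{\cal D}_x=0$ and the two $\om_0$ components are
\begin{align}
\al'&=tVa+\la\,(q+t\,\de h_s/w),\label{aleq}\\
\nu'&=VCQ\left(b-\tfrac u2\right)-k^2q,\label{nueq}\\
\la\nu&=k^2\mu .\label{constraint}
\end{align}
At this point ${\cal D}_x=0$, and only $\om_s\cdot{\cal D}_\tau$ is left. It vanishes because of the identity
\begin{equation}
\om_s\cdot{\cal D}_\tau+\chi_1\cdot{\cal D}_x=\de h_s'-\frac{\de h_t}s+C\de\kappa_\tau+\frac{\la(\tau\de h_3-Q\de h_t)}{w}+\frac{Q\,\de\kappa_x}{sw}=0 .
\end{equation}
To verify it, insert (\ref{dh}) and (\ref{qf}) and eliminate $a'$ and $r'$ with (\ref{ar}). The terms in $\al',b',u''$ cancel directly, and the coefficients of $\al,a,r,b,u,u'$ vanish by (\ref{ids}).

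Equations (\ref{ar}), (\ref{munu}) and (\ref{ueq})--(\ref{nueq}) form a first order system for $(u,u',b,\nu,a,\al,r)$, which we call the radial system. From (\ref{ar}) we get
\begin{equation}\label{mueq}
\mu'=\la\left[ZCQ\left(b-\tfrac u2\right)-q\right],
\end{equation}
so $\la\nu-k^2\mu$ is constant. A solution of the radial system is therefore a supergravity fluctuation as soon as (\ref{constraint}) holds at one point.

Consider now the origin. In the variables $(u,u_1=\tau u',b,\nu,a,\al,r)$, the matrix that represents $\tau\p_\tau$ is analytic and even in $\tau$. At $\tau=0$ it reduces to
\begin{equation}
\tau u'=u_1,\quad \tau u_1'=-3u_1,\quad \tau b'=3(\nu-b-\cR),\quad \tau\nu'=\tau\al'=0,\quad\tau a'=\tau r'=\al-2a-r .
\end{equation}
The exponent $0$ has four eigenvectors. They give four even analytic solutions, all with $r(0)=\al(0)-2a(0)$. The other three exponents equal $-3$, and in every other solution one of $u,b,a$ grows at least like $\tau^{-3}$.

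The analytic solutions are smooth in eleven dimensions. To see this, note that $\la\,\de\Psi=d(\iota_x\de\Psi)$, with
\begin{equation}\label{ipsi}
\begin{aligned}
\iota_x\de\Psi={}&(r-a)\cosh^2\tfrac\tau2\;\eta\w(\om_0+\om_2)+(r+a)\sinh^2\tfrac\tau2\;\eta\w(\om_0-\om_2)\\
&+s\beta\,\eta\w\om_3+s(\al-a)\,d\tau\w\om_1 .
\end{aligned}
\end{equation}
The four forms
\[
\eta\w(\om_0+\om_2),\qquad \tau^2\eta\w\om_3,\qquad \tau^3d\tau\w\om_1,\qquad \tfrac14\tau^2\eta\w(\om_0-\om_2)+\tau\,d\tau\w\om_1
\]
are polynomial in $\bS$, the Cartesian coordinates $\tau\bn$ and their differentials. Since $r+a=\al-a$ at $\tau=0$, (\ref{ipsi}) is a combination of them with even analytic coefficients. Thus $\de\Psi$ is smooth. So are $\de\varphi$ and $\de Z$, which are fixed algebraically by $\de\Psi$ and $\de(Z^2{\rm vol}_7)=0$.

At large $\tau$, $V$ grows exponentially. Use (\ref{constraint}) to eliminate $r$, and take $\int\!\sqrt V d\tau$ as the independent variable. For the unknowns $(u,b,a)$ and $V^{-1/2}(u',\nu/Q,\al)$, the coefficient matrix tends to that of
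\[
\ddot u=u,\qquad \ddot b=b-u/2,\qquad \ddot a=a .
\]
Perron's theorem \cite{Hartman} says that if the matrix of a linear system has a limit, the exponential growth rate of each nonzero solution is the real part of an eigenvalue of that limit. Here the eigenvalues are $\pm1$, so every fluctuation has size $\exp[\pm(2+o(1))\sqrt V]$. We call it normalizable if it is smooth and decays.

\section{The light spectrum on the cylinder}

The function $Z$ increases from $1$ to infinity, since $Z'/Z=2QQ'/w^2$. For small $k$ define $\ell$ by $V(\ell)=1$. This is the radius at which the proper wavelength along $z$ is comparable to the size of the $S^3$. Explicitly,
\begin{equation}\label{ell}
\ell=\ln k^{-2}+\tfrac12\ln\left(8\ln k^{-2}\right)+O(\ln\ell/\ell).
\end{equation}
We write $A\lesssim B$ if $A\le c\,\ell^jB$ with $c$ and $j$ independent of $k$ and $\la$. The symbol $O(\cdot)$ hides no powers of $\ell$, and $\|\cdot\|$ is the norm of $L^2((0,\infty),d\tau)$.

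We first ignore the constraint (\ref{constraint}). For each complex $\la$ with $|\la|\le k^{3/2}$ we solve the radial system with a prescribed value $\mu(0)=\mu_0$, where $|\mu_0|\lesssim1$. The constraint will then determine $\la$. Introduce $X$ and $\zeta$, both vanishing at the origin, by
\begin{equation}
a=-\mu_0\frac Q{s^2}+CX,\qquad \mu=\mu_0+\zeta\cosh\tau,\qquad\hbox{so that}\qquad r=\frac{\mu_0Q'+X}{s}+\zeta .
\end{equation}
By (\ref{ids}), equation (\ref{R}) becomes
\begin{equation}
\cR=-\mu_0C^2(tQ'^2)'+\cR_1+\la\cR_2,\qquad \cR_1=2C^2Q'X+\frac{Q\al}{s^2}-\frac{CQ+\tau}s\Big(\frac Xs+\zeta\Big).
\end{equation}
Equations (\ref{ar}) and (\ref{aleq}) are equivalent to
\begin{align}
\zeta&=\frac{\la}{\cosh\tau}\int_0^\tau\left[ZCQ\left(b-\tfrac u2\right)-q\right],\label{S1}\\
X'+2CX-\al&=-\zeta/\cosh\tau+\la tq,\label{S2}\\
\al'-VX&=-k^2\mu_0\,tQ/sw+\la\,(q+t\,\de h_s/w).\label{S3}
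\end{align}
For $u$ and $b$ we use the positive quadratic form
\begin{equation}
E(u,b)=\int_0^\infty\Big[Q^2|b'|^2+VQ^2\big|b-\tfrac u2\big|^2+\tfrac14VQ^2|u|^2+\tfrac1{16}Vw^4\left(|u'|^2+V|u|^2\right)\Big].
\end{equation}
Let $\tilde u,\tilde b$ be real test functions. We have $(tQ\tilde b)'=t^2(\tilde b+CQ\tilde b')$, and an integration by parts gives $\|C(tQ\tilde b)'\|=\|Q\tilde b'\|$. Multiply (\ref{nueq}) by $tQ\tilde b$ and (\ref{ueq}) by $Vw^4\tilde u/16$, and use (\ref{munu}). The sum is an equation for the polarization of $E$:
\begin{equation}\label{S4}
E(u,b;\tilde u,\tilde b)=\int_0^\infty\Big[-\cR\,(tQ\tilde b)'+k^2q\,tQ\tilde b+\frac{\la}{16}Vw^4\Big(\la-\frac{2Q}{sw}\Big)u\tilde u\Big].
\end{equation}

We solve (\ref{S1})--(\ref{S3}) and (\ref{S4}) in the completion of $C_c^\infty(0,\infty)^5$ under the norm
\begin{equation}
J=E(u,b)^{1/2}+\|X'\|+\|\sqrt V X\|+\|\al\|+\|e^{\tau/5}\zeta\| .
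\end{equation}
Up to constant factors, $Q$ and $w^2$ behave as $\tau^2/(1+\tau)$, and $V$ behaves as $k^2e^\tau/\sqrt{1+\tau}$. In particular $(1+\tau)^j\lesssim1+\sqrt V$ for each fixed $j$. Using Hardy's inequality near the origin, we obtain
\begin{equation}\label{est1}
\|e^{\tau/3}tu\|+\|e^{\tau/3}tb\|+\|e^{\tau/3}t^2u'\|\lesssim k^{-1}E^{1/2},\qquad \|(1+\tau)^jCX\|\lesssim\|X'\|+\|\sqrt VX\| .
\end{equation}
With (\ref{qf}), (\ref{dh}) and (\ref{R}), these imply
\begin{equation}\label{est2}
\|q\|\lesssim J+1,\qquad \|t\,\de h_s/w\|+\|t\cR_2\|\lesssim k^{-1}(J+1).
\end{equation}

Move to the source all terms on the right of (\ref{S1})--(\ref{S3}) and (\ref{S4}) that have an explicit factor $\la$ or $k^2$. What remains is triangular and can be inverted in three steps.
\begin{enumerate}
\item Equation (\ref{S1}) gives $\zeta$.
\item For $F_1,F_2\in L^2$, the equations $X'+2CX-\al=F_1$ and $\al'-VX=F_2$ have the weak form
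\[
\int\big[(X'+2CX)\tilde X'+VX\tilde X\big]=\int\big(F_1\tilde X'-F_2\tilde X\big).
\]
At $\tilde X=\bar X$ the real part of the left side is $\int[\,|X'|^2+(s^{-2}+V)|X|^2]$. By the Lax-Milgram lemma and (\ref{est1}) there is a unique solution, with $\|X'\|+\|\sqrt VX\|+\|\al\|\lesssim\|F_1\|+\|F_2\|$.
\item The norms already obtained bound $\|t\cR_1\|$. The right side of (\ref{S4}) is then a bounded functional in the norm $E^{1/2}$, and it determines $(u,b)$.
\end{enumerate}
The inverse has norm $\lesssim1$.

The terms moved to the source have size $\lesssim(|\la|/k+k)(J+1)\lesssim k^{1/2}(J+1)$, by (\ref{est1}) and (\ref{est2}). For (\ref{S1}) one also uses Young's inequality with the kernel $e^{-4(\tau-\tau')/5}$. The Neumann series therefore converges for small $k$. There is a unique solution with finite $J$. It is holomorphic in $\la$ and satisfies $J\lesssim1$.

All the sources of $\zeta,X,\al$ are then $\lesssim k^{1/2}$. Using (\ref{S3}) to bound $\al'$ in $L^2(0,1)$, we conclude that
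\begin{equation}\label{small}
\|t(\cR_1+\la\cR_2)\|+|\al(0)|\lesssim k^{1/2}.
\end{equation}
The weak solution solves the radial system classically for $\tau>0$. The bounds (\ref{est1}) exclude growth like $\tau^{-3}$, so it is analytic at the origin.

\subsection{The mass}

We now need $\nu(0)$. It is determined by the region $\sigma=\tau-\ell=O(1)$. There $V\simeq e^\sigma$, and at leading order in $1/\ell$ the equations for $B\simeq Qb$ and $U\simeq Qu/2$ are
\begin{equation}\label{outer}
B''=e^\sigma(B-U),\qquad U''+U'=(e^\sigma+2)U-B .
\end{equation}
They have a decaying solution in terms of modified Bessel functions of $\xi=2e^{\sigma/2}$:
\begin{equation}
U=-K_0(\xi),\qquad B=-2K_0(\xi)-\tfrac12\xi K_1(\xi).
\end{equation}
This is easily checked from $U''=e^\sigma U$ and $B=2U-U'$. As $\sigma\to-\infty$,
\begin{equation}
B=\sigma+2\ga_E-\tfrac12+O(|\sigma|e^\sigma),\qquad B'=1+O(|\sigma|e^\sigma).
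\end{equation}
We turn this into an approximate solution for all $\tau$ by setting
\begin{equation}
u_*=\frac{2U}{\ell},\qquad tQ\,b_*=\int_0^\tau t^2B'+\mu_0\,tQ'^2 .
\end{equation}
We fix the normalization $\mu_0$, which has so far been free, so that $tQb_*$ vanishes at infinity:
\begin{equation}\label{mu0}
\mu_0=-\int_0^\infty t^2B'\,d\tau=-\left(\ell-2\ga_E-\tfrac12\right)+O(\ell e^{-\ell}).
\end{equation}

To bound the error, subtract the equation satisfied by $(u_*,b_*)$ from (\ref{S4}). By (\ref{small}), up to a functional of norm $\lesssim k^{1/2}$,
\begin{equation}
E(u_*-u,b_*-b;\tilde u,\tilde b)=\int_0^\infty\left[Q\tilde b\,D_1+\tfrac1{16}Vw^4\tilde u\,D_2\right],
\end{equation}
where
\[
D_1=-tB''+VQ\left(b_*-\tfrac12u_*\right),\qquad D_2=-\frac{(sw^3u_*')'}{sw^3}+Vu_*+\frac{8Q^2}{w^4}(u_*-b_*).
\]
The norm of the right side is $O(\|V^{-1/2}D_1\|+\|V^{1/2}QD_2\|)$.

For $\tau\le\ell/2$ we have $V\lesssim k$, $|D_1|\lesssim V$ and $|QD_2|\lesssim1$. This region contributes $\lesssim k^{1/2}$.

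For $\tau\ge\ell/2$, each of
\[
Ve^{-\sigma},\qquad Q/\ell,\qquad 4Q^2/w^4,\qquad (sw^3)'/sw^3,\qquad t
\]
equals $1+O((1+|\sigma|)/\ell)$, and so do their inverses. Also $Qb_*=B+O(\ell\tau e^{-2\tau})$, where the remainder gives an exponentially small contribution. The leading terms of $D_1$ and $D_2$ cancel by (\ref{outer}). What is left of $V^{-1/2}D_1$ and $V^{1/2}QD_2$ is bounded by $1/\ell$ times a fixed function of $\sigma$. That function falls like a polynomial times $e^{\sigma/2}$ as $\sigma\to-\infty$, and faster than any exponential as $\sigma\to+\infty$. It is square integrable, so $E(u-u_*,b-b_*)^{1/2}=O(1/\ell)$.

By construction $\nu-B'=C^2\big(tQ(b-b_*)\big)'+\cR_1+\la\cR_2$. Therefore
\begin{equation}\label{nuest}
\|t(\nu-B')\|=O(1/\ell).
\end{equation}
On $[0,\ell/2]$ we have $|B'-1|\lesssim k$. We also have $|\nu(\tau)-\nu(0)|\lesssim k^{1/2}$ there. This follows by integrating (\ref{nueq}), using $\|q\|\lesssim1$, (\ref{est1}) on $[0,1]$, and the Cauchy-Schwarz inequality with $V\lesssim k$ on $[1,\ell/2]$. Restricting (\ref{nuest}) to this interval, whose length is $\ell/2$, gives
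\begin{equation}
\nu(0)=1+O(\ell^{-3/2}),
\end{equation}
uniformly for $|\la|\le k^{3/2}$.

We can finally impose the constraint $\la\,\nu(0)=k^2\mu_0$. By Rouch\'e's theorem it has exactly one root in $|\la|<k^{3/2}$. The root is real, because the equations have real coefficients, and it equals $k^2\mu_0(1+O(\ell^{-3/2}))$. The corresponding solution is a smooth supergravity fluctuation. Since $J$ is finite it cannot grow like $e^{2\sqrt V}$, so it is normalizable. By (\ref{mu0}) its mass is
\begin{equation}\label{mass}
m=-\la=k^2\left[\ell-2\ga_E-\tfrac12+O(\ell^{-1/2})\right].
\end{equation}
Inserting (\ref{ell}) and restoring $M$ gives (\ref{main}). Every normalizable fluctuation of the form (\ref{param}) has finite $J$, so within this ansatz there is no other mode with $0<|\la|<k^{3/2}$.

It remains to show that the mode is not pure gauge. Consider the tension $T_{M5}Z\,{\rm Vol}_{g_7}(S^3)$ of an M5-brane wrapped on the $S^3$ at $\tau=0$. In the background this sphere is extremal, and its tension does not depend on $x$ or $z$. An infinitesimal diffeomorphism therefore leaves the tension unchanged. On the other hand, (\ref{param}) and $f(0)=u(0)/2$ give the relative change
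\begin{equation}\label{tension}
(\de\ln Z+3\hat\ga)\big|_{\tau=0}=3a(0)-2\al(0)=-\mu_0-\al(0).
\end{equation}
This is $\ell+O(1)$ by (\ref{small}) and (\ref{mu0}), which completes the proof.

\subsection{Comparison with the Toda superpotential}

We now compare (\ref{mass}) with the open membrane picture of \cite{HM,CM,Canoura}. Nothing in this subsection was used above. We work with quantities per unit length of the M-theory circle.

The density $n$ of M5-branes along $z$ is fixed by the flux. The domain wall between adjacent vacua is a five-brane on the $S^3$ \cite{MN}; call its tension ${\cal T}$. Using $T_{M5}=T_{M2}^2/2\pi$,
\begin{equation}\label{nT}
n=\frac{T_{M2}}{2\pi}\int_{S^3}H=8\pi T_{M2},\qquad {\cal T}=-T_{M5}\int_{S^3}\iota_x\Psi=8\pi T_{M2}^2 .
\end{equation}
In terms of the Planck length $\ell_P$ the first relation reads $(M\ell_P)^{-3}=NT_sL/4M$. This is the origin of the lower limit in (\ref{window}).

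A probe M5-brane at radius $\tau$ wraps a two-sphere of area ${\cal A}=8\pi\tau\tanh(\tau/2)$ in the metric $g_7$. An M2-brane stretched between neighbouring probes has action
\begin{equation}
T_{M2}{\cal A}/n=\tau\tanh(\tau/2)=8\pi^2/g_{YM}^2N,
\end{equation}
where $g_{YM}$ is the running coupling of \cite{BM,Canoura}. Let $Y_i$ be the chiral field with real part $T_{M2}{\cal A}\,\de z_i$, whose imaginary part is the dual photon. The probe kinetic term $\frac12T_{M5}{\cal A}(\p z_i)^2$ and the Toda superpotential, expanded about a vacuum, are
\begin{equation}\label{toda}
{\cal L}_{\rm kin}=-\frac1{4\pi{\cal A}}\sum_i|\p Y_i|^2,\qquad W=\sum_{i=1}^NS_i,\qquad S_i=S\,e^{Y_i-Y_{i+1}} .
\end{equation}
We fix the prefactor by the BPS relation ${\cal T}=2|\Delta W|$ \cite{DS}, which gives ${\cal T}=4\pi S$ at large $N$. Since $2\pi p/N=k/n$, the masses that follow from (\ref{toda}) for $p\ll N$ are
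\begin{equation}
m_p=16\pi{\cal A}\,S\sin^2\frac{\pi p}N\simeq\frac{{\cal A}\,{\cal T}k^2}{n^2}=k^2\,\frac{8\pi^2}{g_{YM}^2N}.
\end{equation}
For probes at any radius $\ell+O(1)$, this reproduces the leading term of (\ref{mass}) with the same coefficient. The backreacted computation also supplies what the probes leave open. The coupling must be evaluated at $\tau=\ell-2\ga_E-\frac12$, a radius that depends on the winding number.

The mass combines two relations, and each has a counterpart in (\ref{toda}). First, restrict the Bianchi identity (\ref{bianchi}) to the $x$ axis times the $S^3$. With $n$ and ${\cal T}$ defined by the integrals in (\ref{nT}), it gives, without linearizing,
\begin{equation}\label{flow}
T_{M2}\,\p_xn=\p_z^2{\cal T}.
\end{equation}
The real BPS equations of (\ref{toda}) are $T_{M2}\,\p_xz_i=-4\pi(S_i-S_{i-1})$, up to the orientation of $x$. In the continuum limit their continuity equation is exactly (\ref{flow}), with ${\cal T}=4\pi S_i$.

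Second, our mode has $\de\ln n=\nu(0)$ and $\de\ln{\cal T}=-\mu_0$, so that
\begin{equation}
\de\ln{\cal T}=\left[\ell-2\ga_E-\tfrac12+O(\ell^{-1/2})\right]\de\ln n .
\end{equation}
This is the variation of the membrane instanton weight $\exp(-T_{M2}{\cal A}/n)$ at the radius just found. To first order, the smooth geometry thus contains the dependence of the gaugino condensate on the spacing of the M5-branes, which the probe description attributes to fractional instantons.

\end{document}
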